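\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Fluctuations in the multiplicative ergodic theorem]{On quantitative convergence for noncommuting random products: Fluctuations, taut strings and the multiplicative ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

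\begin{abstract}
We prove universal bounds of optimal order on the number of fluctuations in the multiplicative ergodic theorem. For a stationary product $B_n$ of invertible matrices, the probability that $\frac1{2n}\log(B_n^*B_n)$ makes $k$ jumps of size $\eps$ is at most $32K/(\eps\sqrt k)$, where $K$ is the mean size of one step. The constant does not depend on the dimension, and no mixing, irreducibility or spectral gap is assumed. This is a special case of a quantitative Karlsson--Margulis theorem for stationary compositions of nonexpansive maps of a Hadamard space, which includes $L_p$ and variational inequalities and optimal learnable rates of uniform convergence. We also obtain fluctuation bounds of optimal order for Kingman's subadditive ergodic theorem. The proof follows the least energy of a path in a widening tube around the orbit, and uses nothing from ergodic theory beyond the maximal inequality.
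\end{abstract}

\maketitle

\section{Introduction}

Martingales and ergodic averages can converge arbitrarily slowly, yet the number of times they move by a given amount obeys universal bounds. In this paper we show that the same bounds hold for products of noncommuting matrices and compositions of nonlinear maps.

\subsection{Background: Fluctuations and ergodic theorems}

Throughout, $T$ is a measure preserving transformation of a probability space $(\Omega,\mathcal F,\PP)$. It need not be invertible or ergodic. We write $S_nh:=\sum_{i<n}h\circ T^i$ and $A_nh:=S_nh/n$. The number of $\eps$-fluctuations of a sequence $\{x_n\}$ in a normed space is denoted by $J_\eps\{x_n\}$. The model for our results is the following.

\begin{theorem}[Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}]\label{thm:JKRW}
There is an absolute constant $c$ such that for all real $h\in L_1$, $\eps>0$ and $k\geq1$,
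\[
\PP(J_\eps\{A_nh\}\geq k)\leq \frac{c\norm{h}_1}{\eps\sqrt k}.
\]
\end{theorem}

Neri and Powell \cite{NP} studied such bounds from the viewpoint of proof mining. They showed that for martingales and ergodic averages bounded by $K$ in $L_1$, an interval of $\eps$-stability with confidence $1-\lambda$ can be located in $O((K/\lambda\eps)^2)$ attempts. In \cite[Section 8.3]{NP} they asked how far this theory extends beyond martingales, pointing to Hochman's upcrossing inequalities \cite{Hochman}, which cover subadditive processes.

The principal extensions of Birkhoff's theorem are the subadditive theorem of Kingman \cite{Kingman} and the multiplicative theorems of Oseledets \cite{Oseledets} and Karlsson and Margulis \cite{KM}. For the multiplicative theorems the usual tools are missing. There are no scalar levels whose crossings could be counted, and there is no linear averaging operator to compare with a martingale.

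\subsection{Main contributions}

We begin with matrices. Write $|B|:=(B^*B)^{1/2}$, and let $\norm{\cdot}_\HS$ be the Hilbert--Schmidt norm.

\begin{theorem}[Quantitative Oseledets theorem]\label{thm:matrices}
Let $B:\Omega\to \mathrm{GL}_\ell(\mathbb C)$ be measurable, and put
\[
B_n(\omega):=B(T^{n-1}\omega)\cdots B(\omega),\qquad \Lambda_n:=\tfrac1n\log|B_n|,\qquad f:=\norm{\log|B|}_\HS .
\]
Then, counting fluctuations in the Hilbert--Schmidt norm,
\[
\PP(J_\eps\{\Lambda_n\}\geq k)\leq\frac{32\norm f_1}{\eps\sqrt k}
\qquad\text{and}\qquad
\EE[J_\eps\{\Lambda_n\}]\leq\frac{16\norm f_2^2}{\eps^2}.
\]
\end{theorem}

The condition $f\in L_1$ is the usual hypothesis $\log^+\norm{B^{\pm1}}\in L_1$. The limit of $\Lambda_n$ encodes both the Lyapunov exponents and the Oseledets flag.

Our main theorem is geometric. Let $(Y,d)$ be a separable Hadamard (that is, complete CAT(0)) space with base point $o$. For $\theta\in[0,1]$, let $\theta\cdot x$ be the point at the fraction $\theta$ of the way along the geodesic from $o$ to $x$. A \emph{cocycle} is a family of nonexpansive maps $\Gamma(\omega):Y\to Y$ such that $\omega\mapsto\Gamma(\omega)y$ is measurable for each $y$. We put
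\begin{equation}\label{eq:setting}
\begin{gathered}
X_n(\omega):=\Gamma(\omega)\Gamma(T\omega)\cdots\Gamma(T^{n-1}\omega)o,\qquad f:=d(o,X_1),\\
\rho(m,n):=\frac1m\,d\Big(X_m,\frac mn\cdot X_n\Big)\qquad(1\leq m<n).
\end{gathered}
\end{equation}
In a Hilbert space with $o=0$ we have $\rho(m,n)=\norm{X_m/m-X_n/n}$. In general, $\rho(m,n)\to0$ as $m\to\infty$ says that $\{X_n\}$ stays within $o(n)$ of a geodesic ray, which is the conclusion of the Karlsson--Margulis theorem. Fluctuations $J_\eps(\rho)$, variations $V_r(\rho)$ and learnable rates are defined in Section~\ref{sec:prelim}, with $\rho(m,n)$ in the role of $\norm{x_m-x_n}$.

\begin{theorem}[Quantitative multiplicative ergodic theorem]\label{thm:main}
Let $\Gamma$ be a cocycle and $K>0$, with $\norm f_1\leq K$. Let $\eps>0$ and $k\geq1$.
\begin{enumerate}[(i)]
\item We have $\PP(J_\eps(\rho)\geq k)\leq 32K/(\eps\sqrt k)$, and $(32K/\lambda\eps)^2$ is a learnable rate of uniform convergence for $\rho$.
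\item We have $\EE[J_\eps(\rho)]\leq16\norm f_2^2/\eps^2$, and $\norm{\eps J_\eps(\rho)^{1/2}}_p\leq c_p\norm f_p$ for $1<p<2$.
\item For $r>2$ and $M>0$ we have $\PP(V_r(\rho)>M)\leq c_rK/M$.
\item Suppose that every $\Gamma(\omega)$ preserves distances. Then $\norm{\eps J_\eps(\rho)^{1/2}}_p\leq23\sqrt p\,\norm f_p$ for $2<p<\infty$. If also $f\leq L$ almost surely, then
\[
\PP(J_\eps(\rho)\geq k)\leq 3\exp\Big(-\frac{\eps^2k}{350L^2}\Big).
\]
\end{enumerate}
The constants $c_p$ and $c_r$ depend only on $p$ and $r$ respectively.
\end{theorem}

All four parts apply to the matrices of Theorem~\ref{thm:matrices}. Our last result covers arbitrary subadditive processes, including those with no Hadamard space behind them.

\begin{theorem}[Quantitative subadditive ergodic theorem]\label{thm:kingman}
Let $\{Z_n\}_{n\geq1}$ be integrable with $Z_{m+n}\leq Z_m+Z_n\circ T^m$ and $\gamma:=\inf_n\EE[Z_n]/n>-\infty$. Let $K>0$ satisfy $\EE|Z_1|+\EE[Z_1]-\gamma\leq K$. Then
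\[
\PP(J_\eps\{Z_n/n\}\geq k)\leq\frac{cK}{\eps\sqrt k},
\]
and $(cK/\lambda\eps)^2$ is a learnable rate of uniform convergence for $\{Z_n/n\}$, for an absolute constant $c\leq2160$.
\end{theorem}

The bounds in Theorems~\ref{thm:matrices}, \ref{thm:main}(i) and \ref{thm:kingman} are optimal up to absolute constants (Example~\ref{ex:sharp}).

The idea of the proof is as follows. We surround the orbit by a tube whose radius at time $n$ is $\eta n$, and consider a path of least energy in the tube, known as a \emph{taut string}. The fluctuations of the orbit are controlled by the total bending of the string. The bending is in turn controlled by the energy saved when the tube is widened. Starting the orbit one step earlier widens the tube by $\eta$, at the cost of a single extra step. Hence the savings telescope along a trajectory of $T$.

\subsection{Related work}

Jump and variational inequalities go back to L\'epingle \cite{Lepingle} for martingales and to Bourgain \cite{Bourgain} for ergodic averages. Vector-valued versions for linear averages are found in \cite{AR,HM}, and the connection with metastability is developed in \cite{AGT,NP,NPP}. The bound for scalar ergodic averages discussed in \cite[Section 8.3(1)]{NP}, in connection with a conjecture of Kachurovskii \cite{Kachurovskii}, already follows from Theorem~\ref{thm:JKRW}. In that case we contribute only a new proof and an explicit constant.

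For subadditive processes, Krawczak \cite{Krawczak} proved upcrossing inequalities with polynomial decay. Hochman \cite{Hochman}, building on Kalikow and Weiss \cite{KW}, obtained exponential decay when $Z_1$ is bounded above, with constants depending on the interval crossed. Theorem~\ref{thm:kingman} needs only integrability and has the optimal joint dependence on $\eps$ and $k$.

For matrices, these upcrossing inequalities apply to norms of exterior powers, and so give information on singular values but not on directions. The effective multiplicative ergodic theorems of Zaidan \cite{Zaidan} control the Oseledets spaces in terms of spectral gaps and the speed of convergence of volume growth rates. These data are not uniform over cocycles. We know of no earlier universal fluctuation bound for $\{\Lambda_n\}$ or for the Karlsson--Margulis theorem.

Several of our ingredients have precedents. The geometric reading of Oseledets' theorem is due to Kaimanovich \cite{Kaimanovich}. Comparing an extremal quantity at consecutive starting times is the idea behind Bishop's upcrossing argument \cite{Bishop}. Splitting a process into a uniformly small part and a part of bounded variation is the approach of Pisier and Xu \cite{PX} to L\'epingle's inequality. Energies of taut strings are studied for Brownian motion in \cite{LS}, and truncated variation in \cite{Lochowski}.

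\subsection{Organisation}

Section~\ref{sec:prelim} introduces the quantitative notions and the geometry that we use. Section~\ref{sec:taut} is deterministic and contains the central estimate. Section~\ref{sec:cocycles} proves Theorem~\ref{thm:main}. Section~\ref{sec:applications} gives the applications, including Theorems~\ref{thm:matrices} and \ref{thm:kingman}, and Section~\ref{sec:future} lists open questions.

\section{Fluctuations, rates and geodesics}\label{sec:prelim}

We write $[m;n]:=\{m,\dots,n\}$ and $\EE[X;A]:=\EE[XI_A]$. For $h^*:=\sup_nA_n|h|$, the maximal ergodic inequalities state that
\begin{equation}\label{eq:maximal}
\PP(h^*>M)\leq\frac{\norm h_1}M\qquad\text{and}\qquad \norm{h^*}_p\leq\frac p{p-1}\norm h_p\quad(1<p<\infty).
\end{equation}

\subsection{Fluctuations and learnable rates}

\begin{definition}
Let $\rho(m,n)\geq0$ be given for $1\leq m<n$, possibly only up to a finite horizon. A \emph{chain} is a finite sequence $m_1<n_1\leq m_2<n_2\leq\dots\leq m_k<n_k$. We let $J_\eps(\rho)$ be the supremum of the lengths $k$ of chains with $\rho(m_i,n_i)\geq\eps$ for all $i$. Taking suprema over all chains, we also put
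\[
W_\eps(\rho):=\sup\sum_i(\rho(m_i,n_i)-\eps)^+,\qquad V_r(\rho):=\sup\Big(\sum_i\rho(m_i,n_i)^r\Big)^{1/r}.
\]
When $\rho(m,n)=\norm{x_m-x_n}$ we write $J_\eps\{x_n\}$ and $W_\eps\{x_n\}$.
\end{definition}

The truncated variation $W_\eps$ controls fluctuations through
\begin{equation}\label{eq:JW}
\eps J_\eps(\rho)\leq2W_{\eps/2}(\rho).
\end{equation}

\begin{definition}[cf.\ \cite{NP}]
A function $\phi(\lambda,\eps)$ is a \emph{learnable rate of uniform convergence} for a random array $\rho$ if, for all $\lambda\in(0,1)$, $\eps>0$ and $a_0<b_0\leq a_1<b_1\leq\dots$, there is $i\leq\phi(\lambda,\eps)$ with
\[
\PP\big(\rho(m,n)\geq\eps\text{ for some }m<n\text{ in }[a_i;b_i]\big)<\lambda.
\]
\end{definition}

By \cite[Lemma 3.5]{NP}, such a rate gives the metastable rate $\tilde g^{(\lceil\phi(\lambda,\eps)\rceil)}(0)$, where $\tilde g(n):=n+g(n)$. Tail bounds and learnable rates both follow from a localised bound on the mean number of fluctuations.

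\begin{lemma}\label{lem:rates}
Let $c,K>0$. Suppose that for each $M>0$ there is an event $\Omega_M$ with
\[
\PP(\Omega_M^c)\leq K/M\qquad\text{and}\qquad\eps^2\,\EE[J_\eps(\rho);\Omega_M]\leq c^2MK\quad\text{for all }\eps>0.
\]
Then $\PP(J_\eps(\rho)\geq k)\leq2cK/(\eps\sqrt k)$, and $\phi(\lambda,\eps):=(2cK/\lambda\eps)^2$ is a learnable rate of uniform convergence.
\end{lemma}

\begin{proof}
By Markov's inequality, $\PP(J_\eps(\rho)\geq k)\leq K/M+c^2MK/(\eps^2k)$. Taking $M:=\eps\sqrt k/c$ gives the first claim.

For the second, take $M:=2K/\lambda$, and let $E_i$ be the event that an $\eps$-fluctuation occurs in $[a_i;b_i]$. If $\PP(E_i)\geq\lambda$ for all $i\leq\phi(\lambda,\eps)$, then $\PP(E_i\cap\Omega_M)\geq\lambda/2$ for these $i$. Hence
\[
\EE[J_\eps(\rho);\Omega_M]\geq\sum_i\PP(E_i\cap\Omega_M)>\frac\lambda2\phi(\lambda,\eps)=\frac{c^2MK}{\eps^2},
\]
which contradicts the hypothesis.
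\end{proof}

\subsection{Hadamard spaces}

Let $(1-\theta)x\oplus\theta y$ denote the point at fraction $\theta$ of the geodesic from $x$ to $y$. We use the following standard facts (see \cite[Chapters 1 and 2]{Bacak}):
\begin{gather}
d\big((1-\theta)x\oplus\theta y,\,(1-\theta)x'\oplus\theta y'\big)\leq(1-\theta)d(x,x')+\theta d(y,y'),\label{eq:convex}\\
d\big(z,(1-\theta)x\oplus\theta y\big)^2\leq(1-\theta)d(z,x)^2+\theta d(z,y)^2-\theta(1-\theta)d(x,y)^2.\label{eq:CN}
\end{gather}
Finite $\ell_2$-products of Hadamard spaces are Hadamard spaces, with coordinatewise geodesics. A nonnegative continuous convex function attains its infimum on any nonempty bounded closed convex set.

\section{From energy to fluctuations}\label{sec:taut}

Fix times $0=\tau_0<\tau_1<\dots<\tau_n$ with increments $w_u:=\tau_{u+1}-\tau_u\geq1$. Unequal increments will be needed for the $L_1$ estimate. A \emph{path} is a tuple $z=(z_0,\dots,z_n)\in Y^{n+1}$. Its \emph{energy} is
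\[
\En(z):=\sum_{u=0}^{n-1}\frac{d(z_u,z_{u+1})^2}{w_u},
\]
which is a convex function on $Y^{n+1}$ by \eqref{eq:convex}. For $1\leq u<v\leq n$ put
\[
\rho_z(u,v):=\frac1{\tau_u}\,d\Big(z_u,\Big(1-\frac{\tau_u}{\tau_v}\Big)z_0\oplus\frac{\tau_u}{\tau_v}z_v\Big).
\]

\subsection{Bending}

For $0<u<n$ define
\[
\theta_u:=\frac{w_{u-1}}{w_{u-1}+w_u},\qquad \bar z_u:=(1-\theta_u)z_{u-1}\oplus\theta_uz_{u+1},\qquad
\kappa_u:=\Big(\frac1{w_{u-1}}+\frac1{w_u}\Big)d(z_u,\bar z_u).
\]
The \emph{total bending} of $z$ is $\kappa(z):=\sum_{0<u<n}\kappa_u$. In a Hilbert space, $\kappa_u$ is the norm of the change of velocity at time $\tau_u$.

\begin{lemma}\label{lem:bending}
For every chain, $\sum_i\rho_z(u_i,v_i)\leq\kappa(z)$.
\end{lemma}

\begin{proof}
For $s>0$ put $H(s):=\sum_{0<j<n}\kappa_j(1-\tau_j/s)^+$. This function is nondecreasing and takes values in $[0,\kappa(z)]$. It therefore suffices to show that
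\begin{equation}\label{eq:green}
\rho_z(u,v)\leq H(\tau_v)-H(\tau_u).
\end{equation}
Fix $v$, and let $c:[0,\tau_v]\to Y$ be the constant speed geodesic from $z_0$ to $z_v$. Put $\psi_j:=d(z_j,c(\tau_j))$, so that $\psi_0=\psi_v=0$. For $0<j<v$, \eqref{eq:convex} gives
\[
\psi_j\leq d(z_j,\bar z_j)+(1-\theta_j)\psi_{j-1}+\theta_j\psi_{j+1}.
\]
Multiplying by $1/w_{j-1}+1/w_j$ and rearranging, we obtain
\[
\frac{\psi_{j+1}-\psi_j}{w_j}-\frac{\psi_j-\psi_{j-1}}{w_{j-1}}\geq-\kappa_j.
\]
Let $\psi$ be the piecewise affine function with $\psi(\tau_j)=\psi_j$. Then $\psi(s)+\sum_j\kappa_j(s-\tau_j)^+$ is convex on $[0,\tau_v]$ and vanishes at $0$. Its quotient by $s$, which is $\psi(s)/s+H(s)$, is thus nondecreasing. Comparing $s=\tau_u$ with $s=\tau_v$ gives \eqref{eq:green}.
\end{proof}

\begin{lemma}\label{lem:descent}
For every path $z$ and all sufficiently small $\sigma>0$, there is a path $z^\sigma$ with the same endpoints such that $d(z_u,z^\sigma_u)\leq\sigma$ for all $u$ and
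\[
\En(z^\sigma)\leq\En(z)-\sigma\kappa(z).
\]
\end{lemma}

\begin{proof}
The part of the energy involving the $u$th point is
\[
\En_u(x):=\frac{d(z_{u-1},x)^2}{w_{u-1}}+\frac{d(x,z_{u+1})^2}{w_u},
\qquad\text{and}\qquad
\En_u(\bar z_u)=\frac{d(z_{u-1},z_{u+1})^2}{w_{u-1}+w_u}.
\]
Apply \eqref{eq:CN} to $z_u$ and the geodesic from $z_{u-1}$ to $z_{u+1}$, with $\theta=\theta_u$, and multiply by $1/w_{u-1}+1/w_u$. The result is
\[
\kappa_u\,d(z_u,\bar z_u)\leq\En_u(z_u)-\En_u(\bar z_u).
\]
As $\En_u$ is convex, moving $z_u$ a distance $s\leq d(z_u,\bar z_u)$ towards $\bar z_u$ lowers $\En_u$ by at least $s\kappa_u$.

Suppose that $2\sigma\leq d(z_u,\bar z_u)$ whenever $\kappa_u>0$. Form $z'$ from $z$ by moving each $z_u$ with $u$ even and $\kappa_u>0$ a distance $2\sigma$ towards $\bar z_u$. Form $z''$ from $z$ in the same way, using odd $u$. In neither path have two adjacent points been moved, so $\En(z')+\En(z'')\leq2\En(z)-2\sigma\kappa(z)$. By convexity, the midpoint $z^\sigma$ of $z'$ and $z''$ has the required properties.
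\end{proof}

\subsection{Taut strings}

Fix a path $y$. For a vector $R=(R_0,\dots,R_n)$ of nonnegative radii, let
\[
e(R):=\min\{\En(z)\mid d(z_u,y_u)\leq R_u\text{ for all }u\}.
\]
We call the paths in this set \emph{admissible}. The minimum is attained, since they form a bounded closed convex set containing $y$. The function $e$ is nonincreasing in each radius. It is also convex, because by \eqref{eq:convex} an interpolation of admissible paths is admissible for the interpolated radii.

\begin{proposition}\label{prop:taut}
Let $\eta>0$ and $R_u:=\eta\tau_u$. Let $R'_u:=R_u+\eta$ for $u\geq1$, and let $R'_0$ be either $0$ or $\eta$. Then
\[
\eta\,W_{4\eta}(\rho_y)\leq e(R)-e(R').
\]
\end{proposition}

\begin{proof}
Let $z$ attain $e(R')$, and consider the convex function $\varphi(s):=e(R+s(R'-R))$ on $[0,\infty)$. For small $\sigma>0$, the path $z^\sigma$ of Lemma~\ref{lem:descent} is admissible for the parameter $s=1+\sigma/\eta$. So $\varphi(1+\sigma/\eta)\leq\varphi(1)-\sigma\kappa(z)$, and convexity gives
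\[
\eta\,\kappa(z)\leq\varphi(0)-\varphi(1)=e(R)-e(R').
\]
Now take $1\leq u<v\leq n$ and $\theta:=\tau_u/\tau_v$. We have $d(y_u,z_u)\leq\eta+\eta\tau_u$, and by \eqref{eq:convex},
\[
d\big((1-\theta)y_0\oplus\theta y_v,\,(1-\theta)z_0\oplus\theta z_v\big)\leq(1-\theta)\eta+\theta(\eta+\eta\tau_v)=\eta+\eta\tau_u.
\]
Since $\tau_u\geq1$, it follows that $\rho_y(u,v)\leq\rho_z(u,v)+4\eta$. Lemma~\ref{lem:bending} now yields $W_{4\eta}(\rho_y)\leq\kappa(z)$.
\end{proof}

\section{From taut strings to cocycles}\label{sec:cocycles}

We return to the setting \eqref{eq:setting}. Separability of $Y$ ensures that $X_n$ and $\rho(m,n)$ are measurable. Since the maps are nonexpansive,
\begin{equation}\label{eq:steps}
d(X_n,X_{n+1})\leq f\circ T^n,\qquad d(o,X_n)\leq S_nf\leq nf^*,\qquad \rho(m,n)\leq2f^*.
\end{equation}

\subsection{Telescoping the energy}

Given a measurable $w:\Omega\to[1,\infty)$, put $\tau_n:=S_nw$ and
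\[
\rho^w(m,n):=\frac1{\tau_m}\,d\Big(X_m,\frac{\tau_m}{\tau_n}\cdot X_n\Big).
\]
For $w=1$ this is $\rho$.

\begin{proposition}\label{prop:weighted}
For every $\eps>0$ we have $\eps\,\EE[W_\eps(\rho^w)]\leq4\,\EE[f^2/w]$.
\end{proposition}

\begin{proof}
Put $\eta:=\eps/4$, and let $W^{(n)}$ be $W_\eps(\rho^w)$ computed up to the horizon $n$. Fix $\omega$ and $N$, and write $\Gamma_t,f_t,w_t$ for the values of $\Gamma,f,w$ at $T^t\omega$. For $t\in[0;N]$ consider the path and times
\[
y^t_u:=X_u(T^t\omega),\qquad \tau^t_u:=\tau_u(T^t\omega)\qquad(0\leq u\leq N-t).
\]
Let $e_t$ and $e'_t$ be the quantities $e(R)$ and $e(R')$ of Proposition~\ref{prop:taut} for this path, with $R'_0=0$. Then $\eta W^{(N-t)}(T^t\omega)\leq e_t-e'_t$. We claim that
\begin{equation}\label{eq:recursion}
e_{t-1}\leq e'_t+f_{t-1}^2/w_{t-1}\qquad(1\leq t\leq N).
\end{equation}
Let $z$ attain $e'_t$, so that $z_0=o$, and consider the path
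\[
(o,\ \Gamma_{t-1}z_0,\ \Gamma_{t-1}z_1,\ \dots,\ \Gamma_{t-1}z_{N-t}).
\]
We have $y^{t-1}_{u+1}=\Gamma_{t-1}y^t_u$ and $\tau^{t-1}_{u+1}=w_{t-1}+\tau^t_u$. Hence
\[
d(\Gamma_{t-1}z_u,y^{t-1}_{u+1})\leq d(z_u,y^t_u)\leq\eta(1+\tau^t_u)\leq\eta\tau^{t-1}_{u+1},
\]
and the new path is admissible for $e_{t-1}$. Its first step has energy $f_{t-1}^2/w_{t-1}$. Its other steps have total energy at most $e'_t$, because $\Gamma_{t-1}$ is nonexpansive. This proves \eqref{eq:recursion}.

Summing over $t$, and using $e_N=0\leq e_0$, we obtain
\[
\eta\sum_{t=1}^NW^{(N-t)}(T^t\omega)\leq\sum_{t=1}^N\Big(e_t-e_{t-1}+\frac{f_{t-1}^2}{w_{t-1}}\Big)\leq\sum_{t=0}^{N-1}\frac{f_t^2}{w_t}.
\]
Both ends of this inequality are measurable in $\omega$. Taking expectations gives
\[
\frac\eta N\sum_{n<N}\EE[W^{(n)}]\leq\EE[f^2/w].
\]
Since $W^{(n)}$ increases to $W_\eps(\rho^w)$, the result follows on letting $N\to\infty$.
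\end{proof}

\subsection{A localised inequality}

To handle steps that are merely integrable, we allow more time for the long ones.

\begin{theorem}\label{thm:local}
For all $\eps,M>0$,
\begin{align}
\eps\,\EE[W_\eps(\rho);f^*\leq M]&\leq64\,\EE[\min(f^2,Mf)],\label{eq:localW}\\
\eps^2\,\EE[J_\eps(\rho);f^*\leq M]&\leq256\,\EE[\min(f^2,Mf)].\label{eq:localJ}
\end{align}
\end{theorem}

\begin{proof}
Take $w:=1+f/M$ and write $S_n:=S_nf$, so that $\tau_n=n+S_n/M$. On the Hadamard space $Y\times\RR$ with base point $(o,0)$, consider the cocycle
\[
\hat\Gamma(\omega)(y,s):=(\Gamma(\omega)y,\,s+f(\omega)).
\]
Its orbit is $(X_n,S_n)$ and its step length is $\sqrt2f$. Its weighted array $\hat\rho$ satisfies
\[
\hat\rho(m,n)^2=\rho^w(m,n)^2+\Big(\frac{S_m}{\tau_m}-\frac{S_n}{\tau_n}\Big)^2.
\]
The points $\frac mn\cdot X_n$ and $\frac{\tau_m}{\tau_n}\cdot X_n$ lie on the same geodesic from $o$. Therefore
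\begin{align*}
\rho(m,n)&\leq\frac{\tau_m}m\rho^w(m,n)+\frac{d(o,X_n)}m\Big|\frac{\tau_m}{\tau_n}-\frac mn\Big|\\
&=\frac{\tau_m}m\Big(\rho^w(m,n)+\frac{d(o,X_n)}{n}\Big|\frac n{\tau_n}-\frac m{\tau_m}\Big|\Big).
\end{align*}
Here $n/\tau_n=1-S_n/(M\tau_n)$, and likewise for $m$. On $\{f^*\leq M\}$ we have $\tau_m\leq2m$ and $d(o,X_n)\leq Mn$, so on this event
\[
\rho(m,n)\leq2\Big(\rho^w(m,n)+\Big|\frac{S_m}{\tau_m}-\frac{S_n}{\tau_n}\Big|\Big)\leq\sqrt8\,\hat\rho(m,n).
\]
Consequently $W_\eps(\rho)\leq\sqrt8\,W_{\eps/\sqrt8}(\hat\rho)$ there. By Proposition~\ref{prop:weighted}, the right hand side has mean at most $32\eps^{-1}\EE[2f^2/w]$. Since $f^2/w\leq\min(f^2,Mf)$, this proves \eqref{eq:localW}. Then \eqref{eq:localJ} follows from \eqref{eq:JW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(iii)]
For (i), apply Lemma~\ref{lem:rates} with $\Omega_M:=\{f^*\leq M\}$ and $c:=16$. Its hypotheses are \eqref{eq:maximal} and \eqref{eq:localJ}.

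The first bound in (ii) follows from Proposition~\ref{prop:weighted} with $w=1$, together with \eqref{eq:JW}. For the second, \eqref{eq:localJ} gives
\[
\PP(\eps J_\eps(\rho)^{1/2}>M)\leq\PP(f^*>M)+256M^{-2}\EE[\min(f^2,Mf)].
\]
Integrating against $pM^{p-1}\,dM$, we find that
\[
\norm{\eps J_\eps(\rho)^{1/2}}_p^p\leq\norm{f^*}_p^p+256p\Big(\frac1{p-1}+\frac1{2-p}\Big)\norm f_p^p,
\]
and \eqref{eq:maximal} completes the estimate.

For (iii), note that $\rho\leq2M$ on $\{f^*\leq M\}$ by \eqref{eq:steps}. Sorting the terms of a chain by size, on this event we have
\[
V_r(\rho)^r\leq\sum_{j\geq0}(2^{1-j}M)^rJ_{2^{-j}M}(\rho).
\]
By \eqref{eq:localJ}, $\EE[V_r(\rho)^r;f^*\leq M]\leq256\cdot2^r(1-2^{2-r})^{-1}M^{r-1}K$. Markov's inequality and \eqref{eq:maximal} give the claim.
\end{proof}

\subsection{Higher moments for isometries}

When the maps preserve distances, all starting times see the same path, and we can restrict a taut string as well as extend it.

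\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Put $\eta:=\eps/8$, and let $J^{(n)}$ be $J_\eps(\rho)$ up to the horizon $n$. Fix $\omega$ and $N$. We use unit time steps and the path $y_u:=X_u(\omega)$. For $t\in[0;N]$ and real $s\leq t$, let $e(t,s)$ be the least energy of a path $(z_t,\dots,z_N)$ with $d(z_u,y_u)\leq\eta(u-s)$ for all $u$. For $t\in[1;N]$ put
\[
h_t:=e(t,t)-e(t,t-1)\geq0.
\]
The path $(y_t,\dots,y_N)$ is an isometric image of the orbit started at $T^t\omega$. So Proposition~\ref{prop:taut} with $R'_0=\eta$, together with \eqref{eq:JW}, gives
\begin{equation}\label{eq:Jh}
\eps^2J^{(N-t)}(T^t\omega)\leq16h_t.
\end{equation}
Writing $\beta_t:=(f(T^t\omega)+\eta)^2$, we have the following four facts.
\begin{enumerate}[(a)]
\item $e(t,s)\leq e(s,s)$ for integers $0\leq s\leq t$, by restricting a path.
\item $e(t-1,t-1)\leq e(t,t-1)+\beta_{t-1}$, by adding the initial point $y_{t-1}$.
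\item $e(t,t-1)-e(t,s)\leq(t-1-s)h_t$ for $s\leq t-1$, by convexity in $s$.
\item $h_N=0$. Also $h_t=0$ whenever $f^*(T^t\omega)\leq\eta$, since the constant path at $y_t$ is then admissible for $e(t,t)$.
\end{enumerate}

Let $\lambda>0$, and let $[a+1;b]$ be a maximal interval on which $h_t>\lambda$. Then $b<N$ and $h_{b+1}\leq\lambda$. We apply (b), then (a) and (b), and then (c), to obtain
\begin{align*}
\sum_{t=a+1}^bh_t&\leq e(b,b)-e(a,a)+\sum_{t=a}^{b-1}\beta_t\\
&\leq e(b+1,b)-e(b+1,a)+\sum_{t=a}^b\beta_t\ \leq\ (b-a)\lambda+\sum_{t=a+1}^b(\beta_{t-1}+\beta_t).
\end{align*}
Put $\mu_t:=\max\{f^*(T^{t-1}\omega),f^*(T^t\omega)\}$. By (d), $\beta_{t-1}+\beta_t\leq8\mu_t^2$ whenever $h_t>0$. Summing over the maximal intervals gives
\[
\sum_{t:\,h_t>\lambda}(h_t-\lambda)\leq8\sum_{t:\,h_t>\lambda}\mu_t^2.
\]
We now argue as in the Garsia--Neveu lemma. For $q>1$, integrating against $q(q-1)\lambda^{q-2}\,d\lambda$ yields $\sum_th_t^q\leq8q\sum_t\mu_t^2h_t^{q-1}$. By H\"older's inequality, $\sum_th_t^q\leq(8q)^q\sum_t\mu_t^{2q}$. Combine this with \eqref{eq:Jh}, take expectations, divide by $N$ and let $N\to\infty$. The result is
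\[
\EE[(\eps^2J_\eps(\rho))^q]\leq(128q)^q\,\EE[\max(f^*,f^*\circ T)^{2q}].
\]
For $p=2q$, \eqref{eq:maximal} bounds the last expectation by $2(2\norm f_p)^p$. This gives the $L_p$ estimate.

If $f\leq L$, then Markov's inequality gives $\PP(J_\eps(\rho)\geq k)\leq(128qL^2/\eps^2k)^q$. Take $q:=\eps^2k/(128eL^2)$. The bound is $e^{-q}$ if $q>1$, and the claim is trivial otherwise.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The Karlsson--Margulis theorem}

Our argument has not used any convergence theorem. It therefore gives a new proof of the following case of \cite{KM}.

\begin{corollary}
If $f\in L_1$, then almost surely there is a geodesic ray $\xi$ from $o$, of constant and possibly zero speed, such that $d(X_m,\xi(m))/m\to0$.
\end{corollary}

\begin{proof}
Almost surely $J_\eps(\rho)<\infty$ for all $\eps>0$, and so $\sup_{n>m}\rho(m,n)\to0$. For $0\leq s\leq m<n$, \eqref{eq:convex} gives $d(\frac sm\cdot X_m,\frac sn\cdot X_n)\leq s\rho(m,n)$. Hence $\xi(s):=\lim_n\frac sn\cdot X_n$ exists, and it is a ray of constant speed. Finally, $d(X_m,\xi(m))\leq m\sup_{n>m}\rho(m,n)$.
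\end{proof}

\begin{example}
Let $Y$ be a separable Hilbert space and $o=0$. The translations $\Gamma(\omega)y=y+h(\omega)$ give $\rho(m,n)=\norm{A_mh-A_nh}$. Thus Theorem~\ref{thm:JKRW} holds with $c=32$, also for $Y$-valued $h$. A single nonexpansive map $\Gamma$ gives
\[
J_\eps\{\Gamma^n(0)/n\}\leq16\norm{\Gamma(0)}^2/\eps^2,
\]
which is a quantitative form of Pazy's theorem \cite{Pazy}.
\end{example}

\subsection{Products of matrices}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Let $Y$ be the set of positive definite $\ell\times\ell$ matrices, with $o:=I$ and
\[
d(P,Q):=\tfrac12\norm{\log(P^{-1/2}QP^{-1/2})}_\HS.
\]
We use the following facts from \cite[Chapter 6]{Bhatia}. The space $Y$ is a Hadamard space in which $\theta\cdot P=P^\theta$. The maps $P\mapsto B^*PB$ with $B$ invertible are isometries. Moreover, $d(P,Q)\geq\frac12\norm{\log P-\log Q}_\HS$.

For $\Gamma(\omega)P:=B(\omega)^*PB(\omega)$, the step length is $f$ and $X_n=B_n^*B_n=e^{2n\Lambda_n}$. Consequently
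\begin{equation}\label{eq:matrix}
\rho(m,n)=\frac1m\big\lVert\log|B_me^{-m\Lambda_n}|\big\rVert_\HS\geq\norm{\Lambda_m-\Lambda_n}_\HS,
\end{equation}
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
The array in \eqref{eq:matrix} controls more than the Cauchy property of $\{\Lambda_n\}$. If $\rho(m,n)<\eps$, then
\[
e^{-\eps m}\norm{e^{m\Lambda_n}v}\leq\norm{B_mv}\leq e^{\eps m}\norm{e^{m\Lambda_n}v}\qquad\text{for every vector }v.
\]
Letting $n\to\infty$ recovers Oseledets' description of the growth of all vectors. Theorem~\ref{thm:main} bounds the number of successive failures of this finite description.

As the dimension plays no role, the theorem also applies to the von Neumann algebra valued cocycles of Bowen, Hayes and Lin \cite{BHL}, whenever the Hadamard space that they construct is separable.
\end{remark}

\subsection{Subadditive processes}

Let $\{Z_n\}$ be as in Theorem~\ref{thm:kingman}, and put
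\[
\delta_n:=S_nZ_1-Z_n,\qquad\delta_0:=0,\qquad x_n:=\delta_n/n,\qquad D:=\EE[Z_1]-\gamma.
\]
Then $\delta_1=0$ and $\delta_{m+n}\geq\delta_m+\delta_n\circ T^m$. In particular $\delta_n$ is nonnegative and nondecreasing in $n$, and $\EE[x_n]\leq D$. We begin with a quantitative substitute for Kingman's decomposition theorem \cite{Kingman}.

\begin{lemma}\label{lem:decomposition}
We can write $x_n=A_nF-G_n+r_n$, where $F\geq G_1\geq G_2\geq\dots\geq0$ and $\EE[F]\leq D$, in such a way that
\[
\sum_j\norm{r_{n_j}}_1\leq17D/\theta
\]
whenever $\theta\in(0,1]$ and the positive integers $n_j$ satisfy $n_{j+1}\geq(1+\theta)n_j$.
\end{lemma}

\begin{proof}
For $i\geq1$ define
\[
\nu_i:=2^{-i}\big(\delta_{2^i}-\delta_{2^{i-1}}-\delta_{2^{i-1}}\circ T^{2^{i-1}}\big)\geq0,\qquad c_i:=\EE[\nu_i].
\]
Then $\sum_{i\leq p}c_i=\EE[x_{2^p}]\leq D$ for every $p$. Put
\[
F_i:=A_{2^i}\nu_i,\qquad F:=\sum_iF_i,\qquad G_n:=\sum_{i:\,2^i\geq2n}F_i,
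\]
and let $r_n:=x_n-A_nF+G_n$. Fix $n$, and choose $p$ with $n\leq2^p<2n$. We first show that
\begin{equation}\label{eq:lower}
\delta_n\geq L_n:=\sum_{i\geq1}\ \sum_{0\leq t\leq n-2^i}\nu_i\circ T^t.
\end{equation}
Given $\sigma\in[0;2^p-1]$, consider the intervals $[t,t+2^i)\subseteq[0,n)$ with $i\geq1$ and $t\equiv\sigma\pmod{2^i}$. Assign to each the mass $2^i\nu_i\circ T^t$. Repeated halving shows that the total mass of those contained in $[t,t+2^i)$ is $\delta_{2^i}\circ T^t$. The maximal intervals are disjoint, so the total of all the masses is at most $\delta_n$. Each pair $(t,i)$ occurs for a proportion $2^{-i}$ of the values of $\sigma$. Averaging over $\sigma$ therefore gives \eqref{eq:lower}.

By \eqref{eq:lower}, $\EE[\delta_m]\geq\EE[L_m]\geq\sum_{i\leq p}c_i(m-2^i)$ for all $m\leq2^p$. Hence
\[
\EE[\delta_n]\leq\EE[\delta_{2^p}]-\EE[\delta_{2^p-n}]\leq\sum_{i\leq p}c_i(n+2^i),
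\]
and so $\norm{\delta_n-L_n}_1\leq2\sum_{i\leq p}2^ic_i$.

We now use the bound $\norm{S_mh\circ T^s-S_mh}_1\leq2s\norm h_1$. For $i\leq p$, both $S_nF_i$ and the inner sum in \eqref{eq:lower} are within $2^ic_i$ of $S_n\nu_i$ in $L_1$. For $i>p$, we have $\norm{A_nF_i-F_i}_1\leq nc_i/2^i$. Altogether,
\[
\norm{r_n}_1\leq4\sum_{2^i<2n}c_i\frac{2^i}n+\sum_{2^i\geq2n}c_i\frac n{2^i}.
\]
When this is summed over $n=n_j$, two geometric series bound the coefficient of each $c_i$ by $16/\theta+1/\theta$.
\end{proof}

For a real sequence $\{s_n\}$, let
\[
\KK_\eta\{s_n\}:=\inf\Big\{\sum_n|z_{n+1}-z_n|\ \Big|\ \sup_n|s_n-z_n|\leq\eta\Big\}.
\]
Then
\begin{equation}\label{eq:K}
\begin{gathered}
\KK_{\eta+\eta'}\{s_n\pm s'_n\}\leq\KK_\eta\{s_n\}+\KK_{\eta'}\{s'_n\},\\
\eta J_{7\eta}\{s_n\}\leq\KK_{3\eta}\{s_n\},\qquad \KK_\eta\{s_n\}\leq2W_{\eta/2}\{s_n\}.
\end{gathered}
\end{equation}
The first two inequalities are immediate. For the third, start at $z_1:=s_1$ and keep $z_n$ constant, resetting it to $s_n$ whenever the error would exceed $\eta$.

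\begin{proof}[Proof of Theorem~\ref{thm:kingman}]
Put $Q:=\sum_j|r_{2^j}|$, so that $\EE[Q]\leq17D$. For $n\leq2^j<2n$ we have $x_n\leq2x_{2^j}\leq2(F^*+Q)$. Define
\[
\Omega_M:=\{Z_1^*\leq M\}\cap\{2(F^*+Q)\leq M\}.
\]
By \eqref{eq:maximal} and Markov's inequality, $\PP(\Omega_M^c)\leq(\norm{Z_1}_1+4D+68D)/M\leq72K/M$. On $\Omega_M$ we have $0\leq x_n\leq M$ and $|Z_n/n|\leq2M$.

Let $\eta:=\eps/7$. If $\eta>M$, there are no $\eps$-fluctuations on $\Omega_M$. So assume that $\theta:=\eta/M\leq1$, and put $n_0:=1$ and $n_{j+1}:=\lceil(1+\theta)n_j\rceil$. Since $nx_n$ is nondecreasing, on $\Omega_M$ we have
\[
x_i\leq x_n+\eta\quad(n_j\leq i\leq n<n_{j+1}),\qquad x_n\leq x_{n_{j+1}}+\eta\quad(n_j<n<n_{j+1}).
\]
It follows that the sequence
\[
\hat x_n:=\min\Big\{\max_{n_j\leq i\leq n}x_i,\ \max(x_{n_j},x_{n_{j+1}})\Big\}\qquad(n_j\leq n<n_{j+1})
\]
is within $\eta$ of $x_n$. It agrees with $x_n$ at each $n_j$, and it is monotone on each $[n_j;n_{j+1}]$. On such an interval, $\hat x_n$ is a convex combination of the two endpoint values with monotone coefficients. Using the same coefficients, any approximation to $\{x_{n_j}\}$ extends to an approximation to $\{\hat x_n\}$, with no increase in error or total variation. Therefore
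\[
\KK_{2\eta}\{x_n\}\leq\KK_\eta\{\hat x_n\}\leq\KK_\eta\{x_{n_j}\}\leq\KK_\eta\{A_nF\}+F+2\sum_j|r_{n_j}|.
\]
Since $Z_n/n=A_nZ_1-x_n$, \eqref{eq:K} shows that on $\Omega_M$,
\[
\eta J_\eps\{Z_n/n\}\leq2W_{\eta/2}\{A_nZ_1\}+2W_{\eta/2}\{A_nF\}+F+2\sum_j|r_{n_j}|.
\]
Apply \eqref{eq:localW} to the translations of $\RR$ by $Z_1$ and by $F$, and apply Lemma~\ref{lem:decomposition} to the other two terms. This gives
\[
\eta\,\EE[J_\eps\{Z_n/n\};\Omega_M]\leq\frac{256M(\norm{Z_1}_1+D)}\eta+D+\frac{34MD}\eta\leq\frac{291MK}\eta.
\]
Thus $\eps^2\EE[J_\eps\{Z_n/n\};\Omega_M]\leq15^2M\cdot72K$. Lemma~\ref{lem:rates}, with $72K$ in place of $K$ and $c=15$, completes the proof.
\end{proof}

\subsection{Optimality}

The following standard type of construction embeds a simple random walk in a sequence of ergodic averages.

\begin{example}\label{ex:sharp}
Fix $k\geq1$, $\eps>0$ and $\alpha\in(0,1]$, and put $n_j:=(4k)^j$. Let
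\[
\Omega:=\prod_{j=1}^k\mathbb Z/n_j\mathbb Z\times\{0,1\},
\]
with independent coordinates. The first $k$ are uniform, and the last, $\chi$, equals $1$ with probability $\alpha$. Let $T$ add $1$ to each of the first $k$ coordinates and fix $\chi$. Let $\zeta_j$ be $1$ or $-1$ according to whether the $j$th coordinate lies in the first or second half of its cycle. Then $h:=\eps\chi\sum_j\zeta_j$ satisfies
\[
\norm h_1\leq\alpha\eps\sqrt k\qquad\text{and}\qquad\norm h_2^2=\alpha\eps^2k.
\]
We have $A_{n_j}\zeta_i=0$ for $i\leq j$. Moreover, $\zeta_i$ is constant along the first $n_{i-1}$ points of the trajectory, except with probability at most $1/(2k)$. So with probability at least $\alpha/2$,
\[
A_{n_j}h=\eps\sum_{i>j}\zeta_i\qquad\text{for all }j\in[0;k].
\]
On this event, each of the $k$ fixed intervals $[n_j;n_{j+1}]$ contains an $\eps$-fluctuation. Three choices of parameters give the following lower bounds.
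\begin{itemize}
\item If $\alpha=\min\{1,K/(\eps\sqrt k)\}$, then $\norm h_1\leq K$ and
\[
\PP(J_\eps\{A_nh\}\geq k)\geq\tfrac12\min\{1,K/(\eps\sqrt k)\}.
\]
\item If $\alpha=1$, then $\EE[J_\eps\{A_nh\}]\geq\norm h_2^2/(2\eps^2)$.
\item For $\lambda\leq1/2$, take $\alpha=2\lambda$ and $k=\lfloor(K/2\lambda\eps)^2\rfloor$, provided that this is positive. Then $\norm h_1\leq K$, and every learnable rate of uniform convergence is at least $k$ at $(\lambda,\eps)$.
\end{itemize}
This example belongs to each of our settings: take translations of $\RR$ by $h$, the $1\times1$ matrices $B=e^h$, or $Z_n=S_nh$.
\end{example}

\subsection{Summary}

The table lists learnable rates of uniform convergence under an $L_1$ bound $K$, understood as in the relevant theorem. In each case the order is the same as for martingales, and it cannot be improved.

\begin{center}
\begin{tabular}{c|c|c}
\hline
process & rate & reference\\
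\hline
martingales, ergodic averages & $c(K/\lambda\eps)^2$ & \cite{NP}\\
subadditive processes & $c(K/\lambda\eps)^2$ & Theorem~\ref{thm:kingman}\\
products of invertible matrices & $(32K/\lambda\eps)^2$ & Theorem~\ref{thm:main} and \eqref{eq:matrix}\\
nonexpansive maps of Hadamard spaces & $(32K/\lambda\eps)^2$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}

\section{Future work and open questions}\label{sec:future}

We close with three questions that our results leave open.

\begin{enumerate}
\item Does Theorem~\ref{thm:main}(iv) hold for all nonexpansive cocycles? Its proof restricts a taut string to later times. This step is unavailable when the earlier maps can contract the orbit.

\item Karlsson and Margulis work more generally in uniformly convex spaces that are nonpositively curved in the sense of Busemann. If the modulus of convexity has power type $q$, does Theorem~\ref{thm:main}(i) hold with $k^{1/q}$ in place of $\sqrt k$?

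\item For matrices that are not invertible, $|B_n|^{1/n}$ still converges when $\log^+\norm B\in L_1$. What is the best fluctuation bound in terms of $\EE[\log^+\norm B]$ and the dimension?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AGT} J.~Avigad, P.~Gerhardy and H.~Towsner, Local stability of ergodic averages, \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem{AR} J.~Avigad and J.~Rute, Oscillation and the mean ergodic theorem for uniformly convex Banach spaces, \emph{Ergodic Theory Dynam. Systems} 35 (2015).

\bibitem{Bacak} M.~Ba\v c\'ak, \emph{Convex Analysis and Optimization in Hadamard Spaces}, De Gruyter, 2014.

\bibitem{Bhatia} R.~Bhatia, \emph{Positive Definite Matrices}, Princeton University Press, 2007.

\bibitem{Bishop} E.~Bishop, \emph{Foundations of Constructive Analysis}, McGraw-Hill, 1967.

\bibitem{Bourgain} J.~Bourgain, Pointwise ergodic theorems for arithmetic sets, \emph{Publ. Math. IH\'ES} 69 (1989).

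\bibitem{BHL} L.~Bowen, B.~Hayes and Y.~Lin, A multiplicative ergodic theorem for von Neumann algebra valued cocycles, arXiv:2006.13293.

\bibitem{Hochman} M.~Hochman, Upcrossing inequalities for stationary sequences and applications, \emph{Ann. Probab.} 37 (2009).

\bibitem{HM} G.~Hong and T.~Ma, Vector valued $q$-variation for differential operators and semigroups I, \emph{Math. Z.} 286 (2017).

\bibitem{JKRW} R.~L.~Jones, R.~Kaufman, J.~M.~Rosenblatt and M.~Wierdl, Oscillation in ergodic theory, \emph{Ergodic Theory Dynam. Systems} 18 (1998).

\bibitem{Kachurovskii} A.~G.~Kachurovskii, The rate of convergence in ergodic theorems, \emph{Russian Math. Surveys} 51 (1996).

\bibitem{Kaimanovich} V.~A.~Kaimanovich, Lyapunov exponents, symmetric spaces and a multiplicative ergodic theorem for semisimple Lie groups, \emph{J. Soviet Math.} 47 (1989).

\bibitem{KW} S.~Kalikow and B.~Weiss, Fluctuations of ergodic averages, \emph{Illinois J. Math.} 43 (1999).

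\bibitem{KM} A.~Karlsson and G.~A.~Margulis, A multiplicative ergodic theorem and nonpositively curved spaces, \emph{Comm. Math. Phys.} 208 (1999).

\bibitem{Kingman} J.~F.~C.~Kingman, The ergodic theory of subadditive stochastic processes, \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968).

\bibitem{Krawczak} M.~Krawczak, On upcrossing inequalities for subadditive superstationary processes, \emph{Ergodic Theory Dynam. Systems} 5 (1985).

\bibitem{Lepingle} D.~L\'epingle, La variation d'ordre $p$ des semi-martingales, \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976).

\bibitem{LS} M.~Lifshits and E.~Setterqvist, Energy of taut strings accompanying Wiener process, \emph{Stochastic Process. Appl.} 125 (2015).

\bibitem{Lochowski} R.~{\L}ochowski, On truncated variation of Brownian motion with drift, \emph{Bull. Pol. Acad. Sci. Math.} 56 (2008).

\bibitem{NPP} M.~Neri, N.~Pischke and T.~Powell, Generalized fluctuation bounds for stochastic algorithms in the presence of compactness, arXiv:2602.22741.

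\bibitem{NP} M.~Neri and T.~Powell, On quantitative convergence for stochastic processes: Crossings, fluctuations and martingales, arXiv:2406.19979.

\bibitem{Oseledets} V.~I.~Oseledets, A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems, \emph{Trans. Moscow Math. Soc.} 19 (1968).

\bibitem{Pazy} A.~Pazy, Asymptotic behavior of contractions in Hilbert space, \emph{Israel J. Math.} 9 (1971).

\bibitem{PX} G.~Pisier and Q.~Xu, The strong $p$-variation of martingales and orthogonal series, \emph{Probab. Theory Related Fields} 77 (1988).

\bibitem{Zaidan} A.~Zaidan, Effective multiplicative ergodic theorems for Banach space cocycles, arXiv:2610.31921.

\end{thebibliography}

\end{document}
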